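\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Teff}{T_{eff}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{\bf Cooperative origin of the high frequency violations of the
fluctuation dissipation theorem in aging glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noise measurements on polycarbonate show bursts, and a large violation of the
fluctuation dissipation theorem (FDT), at frequencies $f$ far above the inverse
of the age $t_w$. We prove that such a violation requires cooperative dynamics.
For overdamped Langevin and Markov jump dynamics, with arbitrary interactions
and initial state, the squared local violation is bounded by the entropy
production per dipole times a four-point function. The bound contains neither
the system size nor a microscopic time. For a flat loss spectrum it forces the
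cooperativity to grow at least as $ft_w$. For ferromagnets it gives a lower
bound on the magnetization noise. An elastic medium with random forces
saturates the bound. It also shows that the time sector in which Cugliandolo,
Dean and Kurchan proved FDT cannot be enlarged.
\end{abstract}

\bigskip

A glass quenched to a temperature $T$ keeps relaxing, and its noise and response
depend on its age $t_w$ \cite{Struik}. Their ratio at frequency $f$ defines an
effective temperature $\Teff(f,t_w)$, which equals $T$ when the fluctuation
dissipation theorem (FDT) holds \cite{CKP}. In the time domain the departure
from FDT is measured by
\begin{equation}
V(t,t')=\partial_{t'}C(t,t')-T\,R(t,t'),\qquad
I(t,t_w)=\int_{t_w}^{t}V(t,t')\,dt',
\label{V}
\end{equation}
where $C$ is the autocorrelation, $R$ is the linear response and $k_B=1$. In the
usual picture of aging only the slow modes, with $ft_w\lesssim1$, are out of
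equilibrium.

The dielectric measurements of Buisson, Ciliberto and Garcimart\'{\i}n
\cite{BCG} contradict this picture. In polycarbonate they found
\begin{equation}
\Teff\simeq T\,[\,1+(f_o/f)^{A}\,],\qquad 1\le A\le1.2,
\label{fit}
\end{equation}
with $f_o$ roughly proportional to $1/t_w$ and $f_ot_w$ of order $10^4$. They
traced the excess noise to rare large bursts. After a slow quench the bursts
almost disappear and the violation is small \cite{BC}. Intermittency is also
found in gels \cite{Cipelletti} and in glass models \cite{CR,SJ}. These works
concern particular systems, and do not tell whether large events are necessary
for a violation at $ft_w\gg1$.

The closest general result is that of Cugliandolo, Dean and Kurchan (CDK)
\cite{CDK}. They proved $|V|\le\mbox{const}\,\sqrt{\sigma/\tau_0}$, where
$\sigma$ is the entropy production rate per degree of freedom and $\tau_0$ is a
microscopic time. If the excess free energy decays as $t^{-\alpha}$, it follows
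that $I\to0$ for $t-t_w\ll t_w^{(1+\alpha)/2}$. For logarithmic aging the limit
is about $\sqrt{\tau_0t_w}$. With $\tau_0=10^{-12}\,$s and $t_w=10^4\,$s this
covers only $f\gg10\,$kHz, whereas the experiment stops at $100\,$Hz. Gu has
recently bounded the violation frequency by frequency \cite{Gu}. His bounds are
for steady states, and contain the short time diffusion coefficient and the
smallest stationary probability, which vanishes in a large system. Other finite
frequency inequalities bound the response itself \cite{Dechant,ZL,Kwon}. The
known lower bound on the four-point susceptibility of glass formers \cite{Science}
uses the dependence of the equilibrium dynamics on temperature and does not
involve the violation.

In this letter we treat the gap between the CDK sector and $t-t_w\sim t_w$, where
the experiment was performed. We prove an inequality, eq.~\ref{main}, between the
violation, the dissipation and the heterogeneity of the dynamics. It remains
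useful in the thermodynamic limit of an interacting system, and its spectral
form, eq.~\ref{spectral}, applies to $\Teff(f,t_w)$. We then solve a short range
model which violates FDT inside the gap and saturates the inequality. The work is
theoretical and contains no new data.

We consider a system with configuration $x$ and energy $E(x)$, which carries $N$
dipoles $s_k(x)$. These are unit vectors or Ising spins. A field $h_k$ adds
$-h_k\cdot s_k$ to the energy. As in ref.~\cite{CDK} we use the local functions
\[
C(t,t')=\frac1N\sum_k\langle s_k(t)\cdot s_k(t')\rangle,\qquad
R(t,t')=\frac1N\sum_kR_k,\qquad
R_k=\sum_a\frac{\delta\langle s^a_k(t)\rangle}{\delta h^a_k(t')} .
\]
After the quench the generator $L$ of the dynamics does not depend on time. The
initial distribution is arbitrary and $p_t$ is the distribution at time $t$. The
free energy per dipole is $F(t)=\langle E+T\ln p_t\rangle/N$, and
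$\sigma=-\dot F/T$. We treat two kinds of dynamics together.

The first is Langevin dynamics, $L=T\nabla^2-\nabla E\cdot\nabla$. We assume that
all functions are smooth and that integrations by parts give no boundary terms.
Then $\partial_tp=-\nabla\cdot(pv)$ with $v=-\nabla E-T\nabla\ln p$, and
$N\sigma=\langle|v|^2\rangle/T$. For a vector field $b(x)$ we define, at time
$u$,
\[
\J_u[b]=\langle v\cdot b\rangle,\qquad \|b\|_u^2=2T\langle|b|^2\rangle .
\]

The second is a jump process on a finite set, with rates $W_{ij}$ from $i$ to $j$
obeying detailed balance. Let $a_{ij}=p_iW_{ij}$, so that
$N\sigma=\sum_{i<j}(a_{ij}-a_{ji})\ln(a_{ij}/a_{ji})$. For $b_{ij}=-b_{ji}$ we
define
\[
\J_u[b]=\sum_{i<j}(a_{ij}-a_{ji})\,b_{ij},\qquad
\|b\|_u^2=\sum_{i<j}(a_{ij}+a_{ji})\,b_{ij}^2,
\]
and $(\nabla\psi)_{ij}=\psi(j)-\psi(i)$. By detailed balance, the field multiplies
$W_{ij}$ to first order by $1+h_k\cdot(s_k^\ddagger-s_k(i))/T$, where
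$s_k^\ddagger$ is symmetric in $i$ and $j$. It is the value of the dipole in the
transition state, and we assume $|s^\ddagger_k|\le1$. For the Glauber rule it
lies between $s_k(i)$ and $s_k(j)$. In a product $s_k\cdot\nabla\psi$ the factor
$s_k$ will always mean $s_k^\ddagger$.

Three standard facts hold in both cases. The first two are
\begin{equation}
\J_u[b]^2\le\tfrac12N\sigma(u)\,\|b\|_u^2,\qquad
\J_u[\nabla\psi]=\int\psi\,\partial_up_u ,
\label{facts}
\end{equation}
where the integral is a sum for jumps. The inequality is that of Cauchy and
Schwarz, combined for jumps with $(a-a')\ln(a/a')\ge2(a-a')^2/(a+a')$. The
equality is the continuity equation. The third is the martingale isometry (see
refs.~\cite{AE,Vu} for its use in response theory). If $Z$ depends on the
trajectory after $t_2$ and $Z_u(x)=\langle Z\,|\,x_u=x\rangle$, then
\begin{equation}
\int_{t_1}^{t_2}\|\nabla Z_u\|_u^2\,du
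=\langle\Var(Z_{t_2}(x_{t_2})\,|\,x_{t_1})\rangle
\le\langle\Var(Z\,|\,x_{t_1})\rangle\le\Var Z .
\label{iso}
\end{equation}

The heterogeneity of the dynamics is usually measured by the fluctuations of the
overlap $O=\sum_ks_k(t')\cdot s_k(t)$, that is by $\chi_4(t,t')=\Var\,O/N$. We
need to resolve these fluctuations in time. Let
$g_k(x)=\langle s_k(t)\,|\,x_{t'}=x\rangle$ be the forecast of dipole $k$, which
is the isoconfigurational average of refs.~\cite{WHF,BJ}. We set
\[
\Phi=\sum_ks_k\cdot g_k,\qquad w=\sum_ks_k\cdot\nabla g_k,\qquad
\Phi_u(x)=\langle\Phi(x_{t'})\,|\,x_u=x\rangle ,
\]
and, for any $0<\ell\le t'$,
\[
K_+=\frac{\|w\|_{t'}^2}{N},\qquad
K_-=\frac1{N\ell}\int_{t'-\ell}^{t'}\|\nabla\Phi_u\|_u^2\,du,\qquad
\sigma_-=\frac1\ell\int_{t'-\ell}^{t'}\sigma(u)\,du .
\]
Since $\Phi=\langle O|x_{t'}\rangle$, eq.~\ref{iso} gives $K_-\le\chi_4/\ell$.
Thus $K_-$ is the rate at which the thermal noise before $t'$ builds up $\chi_4$.
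For Langevin dynamics $K_+$ is the same rate just after $t'$. For jumps it is the
analogous rate, with the overlap taken from the transition state. Our main result
is that, for all $N$ and all $t>t'$,
\begin{equation}
\boxed{\ |V(t,t')|\le\sqrt{\tfrac12\,\sigma(t')\,K_+}
+\sqrt{\tfrac12\,\sigma_-\,K_-}\ }
\label{main}
\end{equation}

To prove it we write $NC=\int p_{t'}\Phi$ and use $\partial_{t'}g_k=-Lg_k$:
\[
N\partial_{t'}C=\int\Phi\,\partial_{t'}p_{t'}-\sum_k\langle s_k\cdot Lg_k\rangle .
\]
For Langevin dynamics, first order perturbation theory gives
$R_k=\sum_a\langle\nabla s_k^a\cdot\nabla g_k^a\rangle$. One integration by parts
then yields
\begin{equation}
\langle s_k\cdot Lg_k\rangle+TR_k=\J_{t'}[s_k\cdot\nabla g_k].
\label{parts}
\end{equation}
For jumps the two terms on the left are
$\sum_{i\ne j}a_{ij}\,s_k(i)\cdot(\nabla g_k)_{ij}$ and
$\sum_{i\ne j}a_{ij}(s_k^\ddagger-s_k(i))\cdot(\nabla g_k)_{ij}$. Their sum is
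$\sum_{i\ne j}a_{ij}\,s_k^\ddagger\cdot(\nabla g_k)_{ij}$, so eq.~\ref{parts}
holds again. Next, $\partial_tp_t$ obeys the same evolution equation as $p_t$,
because $L$ does not depend on time. Hence, for every $u\le t'$,
\[
\int\Phi\,\partial_{t'}p_{t'}=\int\Phi_u\,\partial_up_u=\J_u[\nabla\Phi_u].
\]
Averaging over $u$ we obtain the exact formula
\begin{equation}
NV(t,t')=\frac1\ell\int_{t'-\ell}^{t'}\J_u[\nabla\Phi_u]\,du-\J_{t'}[w].
\label{exact}
\end{equation}
We apply eq.~\ref{facts} to both terms, and the Cauchy--Schwarz inequality to the
integral over $u$. This proves eq.~\ref{main}. If there is frozen disorder, one
more use of the same inequality shows that eq.~\ref{main} also holds with each of
$V$, $\sigma$, $\sigma_-$ and $K_\pm$ averaged over the disorder.

The separate estimates have known counterparts. That of the first term of
eq.~\ref{exact} is the uncertainty relation for relaxing systems
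\cite{DS,LGU,AE}. That of the second has the form of the bound on the response to
a change of barriers \cite{PAE}, and the separation of a perturbation into energy
and barrier parts is used in ref.~\cite{OGH}. The new step is to write the
violation of a many-body system in the form of eq.~\ref{exact}. In the CDK proof
the gradient acts on $s_k$, which rattles on the time $\tau_0$. Here it acts on
forecasts, whose gradients are controlled by eq.~\ref{iso}. Moreover the sum over
$k$ is taken first, so that the bound involves the fluctuations of the overlap
and the dissipation per dipole.

We now turn to the quantity measured by a spectrum analyzer. Let $\phi(t)$ be a
smooth filter with $|\phi|\le1$, which vanishes outside $[t_w,t_w+\tau]$. The
filtered signal of dipole $k$ is $X_k=-\int\dot\phi\,s_k\,dt$. Its power, and the
power predicted by FDT from the response to a field proportional to $\phi$, are
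\[
S=\frac1N\sum_k\langle|X_k|^2\rangle,\qquad
S_0=-2T\iint_{t'<t}\dot\phi(t)\,\phi(t')\,R(t,t')\,dt\,dt' .
\]
We assume that both are positive, and define $\Teff=TS/S_0$. When $\phi$ is a
windowed sinusoid of frequency $f$, this is the finite window form of the
definition used in ref.~\cite{BCG}, applied to the local signals. It is also the
ratio for the total polarization whenever the cross terms between different
dipoles cancel. This happens, for example, on average when the dipoles couple to
the electrodes with independent random signs.

We integrate $S=2\iint_{t'<t}\dot\phi(t)\dot\phi(t')C(t,t')$ by parts in $t'$.
The boundary term is $2\int\dot\phi\,\phi=0$, because $C(t,t)=1$. Therefore
\begin{equation}
S-S_0=2\int\phi(t')\,V_\phi(t')\,dt',\qquad
V_\phi(t')=-\int_{t'}^\infty\dot\phi(t)\,V(t,t')\,dt .
\label{Vphi}
\end{equation}
Eq.~\ref{exact} is linear in the $g_k$. So eqs.~\ref{main} and \ref{exact} hold
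for $V_\phi$ if $s_k(t)$ is replaced by
$Y_k=-\int_{t'}^\infty\dot\phi\,s_k\,dt$, and $g_k$ by
$G_k=\langle Y_k|x_{t'}\rangle$. We call $K^\phi_\pm$ and $\chi_4^\phi$ the
corresponding four-point functions, and define
\[
n_\pm=\frac1S\int K_\pm^\phi\,dt',\qquad n=(\sqrt{n_+}+\sqrt{n_-}\,)^2,\qquad
\Sigma=\max\Big(\int\sigma\,dt',\int\sigma_-\,dt'\Big),
\]
with integrals over the window. We call $n$ the cooperativity. Eqs.~\ref{main} and
\ref{Vphi} and the Cauchy--Schwarz inequality give
$|S-S_0|\le\sqrt{2n\Sigma S}$, that is
\begin{equation}
\frac{(\Teff-T)^2}{T\,\Teff}\le\frac{2\,n\,\Sigma}{S_0}.
\label{spectral}
\end{equation}

The dissipation available to an aging sample is limited. Suppose that
$S_0(\Teff-T)^2/(T\Teff)\ge\eta>0$ at all ages $t_1\le t_w\le2t_1$, and take
$\ell=t_1/2$. Let $\Delta F=F(t_1/2)-F(2t_1+\tau)$, which is at most the initial
excess free energy per dipole. Integrating over $t_w$ each of the two integrals
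in $\Sigma$ gives $\int\Sigma\,dt_w\le2\tau\Delta F/T$. By eq.~\ref{spectral},
$1/n\le2\Sigma/\eta$. Hence the harmonic mean of $n$ over these ages satisfies
\begin{equation}
\Big(\frac1{t_1}\int_{t_1}^{2t_1}\frac{dt_w}{n}\Big)^{-1}\ \ge\ n_*
\equiv\frac{\eta\,T}{4\,\Delta F}\;\frac{t_1}{\tau}.
\label{growth}
\end{equation}
If the window contains a fixed number of periods then $\tau\propto1/f$, and $S_0$
is proportional to the dielectric loss. In polycarbonate the loss is almost
independent of $f$ and $t_w$ \cite{BCG}. For such a material a persistent
violation of fixed relative size requires $n\ge\mbox{const}\times ft_w$.

To see what this means, consider a jump process. The number of dipoles whose
expected signal is changed by a given move is the participation ratio
\[
m_{ij}=\Big(\sum_k|(\nabla G_k)_{ij}|\Big)^2\Big/\sum_k|(\nabla G_k)_{ij}|^2 .
\]
Since $|s_k^\ddagger|\le1$, we have $w_{ij}^2\le m_{ij}\sum_k|(\nabla
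G_k)_{ij}|^2$. The martingale isometry applied to each $X_k$ gives
\begin{equation}
\frac1N\int\sum_k\|\nabla G_k\|_{t'}^2\,dt'\le S .
\label{power}
\end{equation}
Thus $n_+$ is at most the mean of $m_{ij}$, each move being weighted by the noise
power that it produces. On the other hand
$n_-\le(\tau/\ell)\max_{t'}\chi_4^\phi/S$. By eq.~\ref{growth} there is an age at
which $n_+\ge n_*/4$ or $n_-\ge n_*/4$. At that age
\begin{equation}
\mbox{either}\qquad n_+\ge\frac{n_*}4\qquad\mbox{or}\qquad
\max_{t'}\frac{\chi_4^\phi}{S}\ge\frac{n_*\,t_1}{8\,\tau}.
\label{either}
\end{equation}
In the first case there are moves that affect at least of order $ft_w$ dipoles.
In the second the ordinary four-point susceptibility, in units of $S$, is at
least of order $(ft_w)^2$.

The same argument locates the origin of the violation. Restrict the sum in
$\J_{t'}[w]$ to the moves with $m_{ij}\le m$. By eqs.~\ref{facts} and \ref{power},
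all these moves together contribute at most $\sqrt{2m\Sigma S}$ to $S-S_0$. The
first term of eq.~\ref{exact} contributes at most $\sqrt{2n_-\Sigma S}$. When
both amounts are small compared with $|S-S_0|$, the violation is produced by the
moves larger than $m$. This is a model independent version of the conclusion
drawn from the data in ref.~\cite{BCG}.

We can now compare with eq.~\ref{fit}. Eq.~\ref{spectral} implies
$\Teff/T\le2+2n\Sigma/S_0$. For logarithmic aging $\Sigma\propto\tau/t_w$, so at
fixed $n$ the second term is proportional to $1/(ft_w)$. The largest allowed
$\Teff$ therefore has the observed form, with $A=1$, and the measured $f_ot_w$
gives a lower bound on $n$.

For a rough estimate we neglect cross terms and local field factors. Let $\mu$ be
the dipole moment, $d$ the film thickness, $R_s$ the sample resistance and $P$
the rate at which the sample loses free energy. For a flat-topped sinusoid
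$\int\phi^2\simeq\tau/2$, and the Nyquist formula reads
$N(\mu/d)^2S_0/3\simeq T\tau/R_s$. Also $N\Sigma\simeq P\tau/T$. For
$\Teff\gg T$, eq.~\ref{spectral} becomes
\[
n\gtrsim\frac32\,\frac{\Teff}{T}\,\frac{(Td/\mu)^2}{R_sP}.
\]
From ref.~\cite{BCG} we take $T=333\,$K, $d=125\,\mu$m,
$R_s\simeq10^{10}\,\Omega\times(1\,\mbox{Hz}/f)$ and $f_o\simeq1\,$Hz at
$t_w=10^4\,$s. Assuming $\mu=1$ debye we find $n\gtrsim(4\,\mbox{W})/P$. The power
$P$ was not measured. A value of $1\,$mW, or $10\,$J in $10^4\,$s for the
$20\,\mbox{cm}^3$ sample, would give $n\gtrsim4\times10^3$.

In general $K_+$ must be obtained from the isoconfigurational ensemble, and we do
not claim that it is bounded by $\chi_4/(t-t')$. In two classes of models,
however, it can be replaced by an ordinary variance. The first is Langevin
dynamics with $\mathrm{Hess}\,E\ge-\kappa$, where $\kappa\ge0$. The reverse local
Poincar\'e inequality (ref.~\cite{BGL}, theorem 4.7.2) states that
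\[
\Var(\psi(x_t)\,|\,x_{t'})\ge T\,\frac{1-e^{-2\kappa(t-t')}}{\kappa}\,
\big|\nabla\langle\psi(x_t)\,|\,x_{t'}\rangle\big|^2 .
\]
Take $\psi=\sum_ks_k(x_{t'})\cdot s_k$, with the first factors frozen. The
gradient on the right is then $w$. Using $z/(1-e^{-z})\le1+z$ we get
$K_+\le[\,2\kappa+1/(t-t')\,]\,\chi_4$. For a convex energy, eq.~\ref{main} thus
bounds the violation by the dissipation and $\chi_4$ alone.

The second class is that of Ising ferromagnets with Glauber dynamics, on any
finite graph and with any fields and nonnegative couplings. It includes domain
growth with random bonds or random fields. Let $M=\sum_ks_k$, let
$\ell=\tau=t-t_w\le t_w$, and define the magnetization noise
\[
S_M=\max_{t_w-\tau\le u\le u'\le t}\frac{\Var(M(u')-M(u))}{N}.
\]
Then
\begin{equation}
I(t,t_w)^2\le\tfrac92\,\Sigma\,S_M .
\label{ferro}
\end{equation}
Indeed, two copies of the dynamics can be coupled so that their order is
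preserved \cite{Liggett}. The conditional mean of an increasing function of the
trajectory is therefore increasing in the starting configuration. For an upward
flip all the $\nabla g_k$ are nonnegative, so
$|w|\le\nabla\langle M(t)|x_{t'}\rangle$. Eq.~\ref{iso} then gives
$\int K_+dt'\le S_M$. Likewise $M(t')+M(t)\pm O$ is increasing, so
$|\nabla\Phi_u|\le\nabla\langle M(t')+M(t)|x_u\rangle$, and eq.~\ref{iso} gives
$\tau K_-\le4S_M$. Integrating eq.~\ref{main} we find
$|I|\le\sqrt{\Sigma/2}\,(1+2)\sqrt{S_M}$, which is eq.~\ref{ferro}. Independent
spins have $S_M\le4$. If $I$ stays away from zero while $\Sigma\to0$, the
macroscopic noise per spin must instead diverge at least as $1/\Sigma$.

It remains to show that a violation inside the gap can occur, and that
eq.~\ref{main} cannot be improved by a constant factor. We use Larkin's model of
an elastic medium with frozen random forces \cite{Larkin}, on a periodic cubic
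lattice:
\[
E=\tfrac12\sum_{\langle rr'\rangle}(\theta_r-\theta_{r'})^2-\sum_r\xi_r\theta_r,
\qquad s_r=(\cos\theta_r,\sin\theta_r).
\]
Configurations that differ by a global shift of $2\pi$ are identified. Let
$\lambda=2\sum_{i=1}^3(1-\cos q_i)$. The forces are centered Gaussian variables
with zero sum and spectrum $\lambda^{\alpha-1/2}$, where $0<\alpha<1$. For
$\alpha=1/2$ they are independent, apart from the zero sum. The medium starts in
equilibrium without forces, and the forces are switched on at $t=0$. The Langevin
equation is linear, and we solve it as in ref.~\cite{CKParisi}. We average over
$\xi$ and take $N\to\infty$ first. We write $\int_q=\int d^3q/(2\pi)^3$ over the
Brillouin zone, and $H_u$ for the lattice heat kernel, whose Fourier transform is
$e^{-\lambda u}$.

The solution is $\theta(t)=\theta^0(t)+\int_0^tH_u\xi\,du$, where $\theta^0$ is the
stationary process without forces. The distribution is translated rigidly, so
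$v=H_t\xi$ and
\[
T\sigma(t)=\omega^2(t)\equiv\int_q\lambda^{\alpha-1/2}e^{-2\lambda t}
\sim\mbox{const}\times t^{-1-\alpha}.
\]
The excess free energy per site is thus finite and decays as $t^{-\alpha}$.

Now let $\tau=t-t'$ and $\delta=\theta(t')-\langle\theta(t)|\theta(t')\rangle$.
Given $\theta(t')$, each $\theta_r(t)$ is Gaussian with variance
$c=T\int_q(1-e^{-2\lambda\tau})/\lambda$. Hence
$g_r=e^{-c/2}(\cos(\theta_r-\delta_r),\sin(\theta_r-\delta_r))$, and
\begin{equation}
\Phi=e^{-c/2}\sum_r\cos\delta_r,\qquad w=e^{-c/2}H_\tau\sin\delta,\qquad
\nabla\Phi=-e^{-c/2}(1-H_\tau)\sin\delta .
\label{fields}
\end{equation}
The field $\delta$ is centered and Gaussian. Its covariance is $U=U_0+U_1$, with
\begin{align*}
U_0(r)&=T\int_q\cos(q\cdot r)\,(1-e^{-\lambda\tau})^2\,\lambda^{-1},\\
U_1(r)&=\int_q\cos(q\cdot r)\,(1-e^{-\lambda\tau})^2\,
\lambda^{\alpha-5/2}\,e^{-2\lambda t'} .
\end{align*}
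It follows that $C=e^{-(c+U(0))/2}$ and $R=H_\tau(0)\,C$. Since
$c+U_0(0)=2T\int_q(1-e^{-\lambda\tau})/\lambda$, differentiating $C$ at fixed $t$
gives
\begin{equation}
V=B\,C,\qquad
B=\int_q\lambda^{\alpha-3/2}\,e^{-2\lambda t'}(1-e^{-\lambda\tau}).
\label{B}
\end{equation}

We take $t'\to\infty$ at fixed $y=\omega(t')\tau>0$. Then
$\tau\propto t'^{(1+\alpha)/2}$, so that $1\ll\tau\ll t'$. Both $c$ and $U_0(0)$
tend to $\gamma=T\int_q\lambda^{-1}$, which is finite in three dimensions. The
integrals containing $e^{-2\lambda t'}$ are dominated by $\lambda\sim1/t'$. They
give $U_1(0)\to y^2$ and $B/(\omega^2\tau)\to1$, with relative errors
$O(\tau/t')$. Therefore
\begin{equation}
\frac{V}{\omega}\to y\,e^{-\gamma-y^2/2},\qquad
I(t,t_w)\to e^{-\gamma}\,(1-e^{-y^2/2}),
\label{larkin}
\end{equation}
where in the second limit $y=\omega(t_w)(t-t_w)$. It follows from the first by
dominated convergence, because $0\le V\le\omega^2(t')(t-t')$.

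The integrated violation is thus of order one at
$t-t_w\propto t_w^{(1+\alpha)/2}$, exactly where the CDK sector ends. Their
exponent is optimal for every $0<\alpha<1$, even for nearest neighbour
interactions. For independent forces FDT fails at $t-t_w\propto t_w^{3/4}$. The
violation is also large. Since $H_\tau(0)\sim(4\pi\tau)^{-3/2}$, the two-time
effective temperature $\partial_{t'}C/R=T+B/H_\tau(0)$ diverges as
$y^2(4\pi)^{3/2}\tau^{1/2}$, although $\tau/t'\to0$.

To evaluate the right hand side of eq.~\ref{main} we need
$\Gamma(r)=\langle\sin\delta_0\sin\delta_r\rangle=e^{-U(0)}\sinh U(r)$. For any
fixed $z>0$,
\begin{align*}
\sum_rH_{z\tau}(r)\,[U_1(0)-U_1(r)]&\le
z\tau^3\int_q\lambda^{\alpha+1/2}e^{-2\lambda t'}=O(\tau/t'),\\
\sum_rH_{z\tau}(r)\,U_0(r)^2&\le
H_{z\tau}(0)\,T^2\int_q\frac{(1-e^{-\lambda\tau})^4}{\lambda^2}=O(1/\tau).
\end{align*}
The terms of both sums are nonnegative. So $U(r)\to y^2$ in probability when $r$
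is distributed according to $H_{z\tau}$. As $|U(r)|\le U(0)$ is bounded,
\begin{equation}
\sum_rH_{z\tau}(r)\,\Gamma(r)\to e^{-\gamma-y^2}\sinh y^2
\qquad\mbox{for every } z>0 .
\label{Gamma}
\end{equation}
From eq.~\ref{fields},
\[
K_+=2Te^{-c}\sum_rH_{2\tau}(r)\,\Gamma(r)\to2T\,e^{-2\gamma-y^2}\sinh y^2 .
\]
For $K_-$ we take $\ell=\tau$ and $u=t'-z\tau$. Because the dynamics is linear,
$\nabla\Phi_u=\langle H_{z\tau}\nabla\Phi\,|\,\theta(u)\rangle$. Jensen's
inequality then gives
\[
\frac{\|\nabla\Phi_u\|_u^2}{N}\le
2T\sum_r\big(H_{2z\tau}-2H_{(1+2z)\tau}+H_{(2+2z)\tau}\big)(r)\,\Gamma(r).
\]
The right hand side is at most $8T$, and it tends to zero by eq.~\ref{Gamma}.
Hence $K_-\to0$, while $\sigma_-/\sigma\to1$. With eq.~\ref{larkin}, the ratio of
the two sides of eq.~\ref{main} is
\begin{equation}
\frac{|V|}{\sqrt{\sigma K_+/2}+\sqrt{\sigma_-K_-/2}}\ \to\
\frac{y}{\sqrt{\sinh y^2}} .
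\label{ratio}
\end{equation}
This equals $0.92$ at $y=1$ and tends to $1$ as $y\to0$. The coefficient of
$\sigma K_+$ in eq.~\ref{main} is therefore optimal for short range aging systems
in the thermodynamic limit.

In conclusion, a local violation of FDT at $ft_w\gg1$ can occur with short range
interactions and a finite free energy density. For a flat loss spectrum it
requires a cooperativity that grows at least as $ft_w$. The result has limits.
The cooperative motion need not consist of discrete bursts, as the elastic model
shows. The bound does not predict the kurtosis of the macroscopic signal or the
waiting times between bursts, and it does not identify their mechanism in
polycarbonate. The next step would be to measure the free energy released during
aging together with the noise. Eq.~\ref{spectral} would then turn the measured
$\Teff$ into a quantitative lower bound on the cooperativity.

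\begin{thebibliography}{99}

\bibitem{Struik} L.~C.~E. Struik, {\it Physical Aging in Amorphous Polymers and
Other Materials} (Elsevier, 1978).

\bibitem{CKP} L.~F. Cugliandolo, J. Kurchan and L. Peliti, Phys. Rev. E {\bf 55},
3898 (1997).

\bibitem{BCG} L. Buisson, S. Ciliberto and A. Garcimart\'{\i}n, Europhys. Lett.
{\bf 63}, 603 (2003); arXiv:cond-mat/0306462.

\bibitem{BC} L. Buisson and S. Ciliberto, {\it Off equilibrium fluctuations in a
polymer glass}, arXiv:cond-mat/0411252.

\bibitem{Cipelletti} L. Cipelletti, H. Bissig, V. Trappe, P. Ballesta and
S. Mazoyer, J. Phys.: Condens. Matter {\bf 15}, S257 (2003).

\bibitem{CR} A. Crisanti and F. Ritort, Europhys. Lett. {\bf 66}, 253 (2004).

\bibitem{SJ} P. Sibani and H.~J. Jensen, Europhys. Lett. {\bf 69}, 563 (2005).

\bibitem{CDK} L.~F. Cugliandolo, D.~S. Dean and J. Kurchan, Phys. Rev. Lett.
{\bf 79}, 2168 (1997).

\bibitem{Gu} J. Gu, {\it Spectral fluctuation-dissipation-response inequalities},
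arXiv:2604.20362.

\bibitem{Dechant} A. Dechant, {\it Finite-frequency fluctuation-response
inequality}, arXiv:2510.15228.

\bibitem{ZL} J. Zheng and Z. Lu, arXiv:2602.18631.

\bibitem{Kwon} E. Kwon, H.-M. Chun, H. Park and J.~S. Lee, arXiv:2605.05038.

\bibitem{Science} L. Berthier {\it et al.}, Science {\bf 310}, 1797 (2005).

\bibitem{AE} T. Aslyamov and M. Esposito, {\it Dynamical fluctuation-response
relations}, arXiv:2604.24626.

\bibitem{Vu} T. Van Vu, V.~T. Vo, R. Bao and K. Saito, arXiv:2611.26267.

\bibitem{WHF} A. Widmer-Cooper, P. Harrowell and H. Fynewever, Phys. Rev. Lett.
{\bf 93}, 135701 (2004).

\bibitem{BJ} L. Berthier and R.~L. Jack, Phys. Rev. E {\bf 76}, 041509 (2007).

\bibitem{DS} A. Dechant and S.-i. Sasa, J. Stat. Mech. (2018) 063209.

\bibitem{LGU} K. Liu, Z. Gong and M. Ueda, Phys. Rev. Lett. {\bf 125}, 140602
(2020).

\bibitem{PAE} K. Ptaszy\'nski, T. Aslyamov and M. Esposito, Phys. Rev. Lett.
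{\bf 133}, 227101 (2024).

\bibitem{OGH} J.~A. Owen, T.~R. Gingrich and J.~M. Horowitz, Phys. Rev. X
{\bf 10}, 011066 (2020).

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, {\it Analysis and Geometry of
Markov Diffusion Operators} (Springer, 2014).

\bibitem{Liggett} T.~M. Liggett, {\it Interacting Particle Systems} (Springer,
1985), chapter III.

\bibitem{Larkin} A.~I. Larkin, Sov. Phys. JETP {\bf 31}, 784 (1970).

\bibitem{CKParisi} L.~F. Cugliandolo, J. Kurchan and G. Parisi, J. Phys. I
(France) {\bf 4}, 1641 (1994).

\end{thebibliography}

\end{document}
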